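\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ov}{\overline}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\renewcommand{\proofname}{\bf Proof}
\renewcommand{\thetrma}{\Alph{trma}}

\title{Kolmogorov widths of an intersection of anisotropic finite-dimensional balls: case $N/2\le n<N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $2\le q_j<\infty$, the orders of the Kolmogorov $n$-widths of $\cap_{\alpha\in A}\nu_\alpha B^{\ov k}_{\ov p_\alpha}$ in $l^{\ov k}_{\ov q}$ are known when $n\le N/2$, $N=k_1\dots k_d$. We treat all remaining $n$ and also allow $q_j=\infty$. The order is found for every family whose exponents are bounded away from $1$, for every single ball, and for every family if $d=1$. In the other cases it is found up to the factor $\ln^{1/2}\frac{eN}{N-n}$.
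\end{abstract}

\section{Introduction}

This paper concerns approximation of an intersection of anisotropic balls by subspaces whose dimension is at least half of the dimension of the space. Vasil'eva \cite{source} found the orders of the Kolmogorov widths of such sets for subspaces of at most half the dimension. Our aim is to remove this restriction. It turns out that the answer has a different form beyond it.

Let $\ov k=(k_1,\dots,k_d)\in\N^d$, $N=k_1\dots k_d$, $\Pi=\prod_{j=1}^d\{1,\dots,k_j\}$. We identify $\R^N$ with the space of functions of $i=(i_1,\dots,i_d)\in\Pi$ and multiply its elements pointwise. For $\ov p\in[1,\infty]^d$, the norm $\|x\|_{\ov p}$ is obtained by taking the $l_{p_1}$-norm in $i_1$, then the $l_{p_2}$-norm in $i_2$, and so on. The resulting space is $l^{\ov k}_{\ov p}$, and $B^{\ov k}_{\ov p}$ is its unit ball. The usual $l_p$-norm is written as $\|\cdot\|_p$, and $p'$ is the conjugate exponent.

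\begin{Def}
The Kolmogorov $n$-width of a subset $M$ of a normed space $X$ is
$$d_n(M,X)=\inf_Y\,\sup_{x\in M}\,\inf_{y\in Y}\|x-y\|,$$
where $Y$ runs over the linear subspaces of $X$ with $\dim Y\le n$.
\end{Def}

Given a nonempty set $A$, numbers $\nu_\alpha>0$ and vectors $\ov p_\alpha=(p_{\alpha,1},\dots,p_{\alpha,d})\in[1,\infty]^d$, $\alpha\in A$, we put
$$M=\cap_{\alpha\in A}\nu_\alpha B^{\ov k}_{\ov p_\alpha}.$$
We assume that $\inf_\alpha\nu_\alpha>0$, since otherwise $M=\{0\}$. Operations on vectors of exponents are coordinatewise, and $\ov t^{\,\ov a}=t_1^{a_1}\dots t_d^{a_d}$. Let $\Delta$ be the set of finitely supported probability vectors $\lambda=(\lambda_\alpha)_{\alpha\in A}$, and let
$$\nu(\lambda)=\prod_\alpha\nu_\alpha^{\lambda_\alpha},\qquad \frac1{\ov\theta(\lambda)}=\sum_\alpha\frac{\lambda_\alpha}{\ov p_\alpha}.$$
By H\"older's inequality (see \cite[Lemma 2]{source}),
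\begin{equation}\label{incl}
M\subset\nu(\lambda)B^{\ov k}_{\ov\theta(\lambda)},\qquad\lambda\in\Delta.
\end{equation}

The main theorem of \cite{source} shows that, for $2\le q_j<\infty$ and $n\le N/2$,
\begin{equation}\label{old}
d_n(M,l^{\ov k}_{\ov q})\underset{\ov q,d}{\asymp}\inf_{\lambda\in\Delta}\nu(\lambda)\,d_n(B^{\ov k}_{\ov\theta(\lambda)},l^{\ov k}_{\ov q}),
\end{equation}
and it lists the vectors $\lambda$ that have to be considered. The widths on the right were estimated in \cite{anis}. The cases $d=1$ and $d=2$ go back to \cite{galeev, vas1} and \cite{vas2}, and an application to Besov classes is given in \cite{besov}. For target exponents smaller than $2$, see \cite{plq, mr1, mr2}.

Much less is known when $N-n=o(N)$. For one ball and $d=1$ the answer is classical; see Pietsch \cite{pietsch}, Stesin \cite{stesin}, Kashin \cite{kashin} and Gluskin \cite{gluskin}. Malykhin and Ryutin \cite{mr1} proved that $d_n(K,l_q^N)\ge c(q)(1-n/N)^{1/q}\sup_{x\in K}\|x\|_q$ for $1<q\le2$, $n<N$ and sets $K$ invariant under sign changes and cyclic shifts. We know of no order estimates in this range for general intersections, even for $d=1$, or for a general anisotropic ball.

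The signs $\lesssim$, $\gtrsim$, $\asymp$ mean inequalities up to positive factors that depend only on the parameters written under the sign. If there are none, the factors are absolute. From now on,
$$2\le q_j\le\infty,\quad N/2\le n<N,\quad m=N-n,\quad L=\ln\frac{eN}{m},\quad \rho=\sup_{\alpha,j}p'_{\alpha,j}.$$
Thus $\rho<\infty$ exactly when the exponents $p_{\alpha,j}$ are bounded away from $1$.

\begin{Def}\label{adm}
A probability measure $\mu$ on $\Pi$ is admissible if $\mu(i)\le1/m$ for all $i$. For $i\in{\rm supp}\,\mu$, let $\mu_j(i)$ be the conditional probability of the value $i_j$ given $i_{j+1},\dots,i_d$, so that $\mu=\mu_1\dots\mu_d$. We put $w_\mu=\prod_j\mu_j^{1/q_j'}$ on ${\rm supp}\,\mu$, $w_\mu=0$ elsewhere, and
$$\Omega_1(\mu)=\sup_{x\in M}\|w_\mu x\|_1,\qquad \Omega_2(\mu)=\sqrt m\,\sup_{x\in M}\|w_\mu x\|_2,$$
$$\Omega=\inf_{\mu\ {\rm admissible}}\max\{\Omega_1(\mu),\Omega_2(\mu)\}.$$
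\end{Def}

\begin{Trm}\label{t1}
There is an absolute constant $C$ such that
$$\sqrt{2/\pi}\;\Omega\le d_n(M,l^{\ov k}_{\ov q})\le C\sqrt{\min\{\rho,L\}}\;\Omega.$$
In particular, $d_n(M,l^{\ov k}_{\ov q})\underset{\rho}{\asymp}\Omega$ if $\rho<\infty$.
\end{Trm}

Next we evaluate $\Omega$. Let $Q=\prod_j[1,k_j]$,
$$\ov a(\alpha)=\frac1{\ov q}-\frac1{\ov p_\alpha},\qquad \ov b(\lambda)=\frac1{\ov q}-1+\Bigl(\frac12-\frac1{\ov\theta(\lambda)}\Bigr)_+,$$
$$F(\ov t)=\inf_{\alpha\in A}\nu_\alpha\ov t^{\,\ov a(\alpha)},\qquad G(\ov t)=\sqrt m\inf_{\lambda\in\Delta}\nu(\lambda)\ov t^{\,\ov b(\lambda)},\qquad \Psi=\min_{\ov t\in Q}\max\{F(\ov t),G(\ov t)\}.$$

\begin{Def}\label{gp}
Let $A$ be finite. The equations $1/\theta_j(\lambda)=1/2$, $1\le j\le d$, cut the simplex $\Delta$ into polytopes; let $V$ be the set of their vertices. The exponents are in general position if, for all $\alpha\in A$ and $\lambda\in V$, the matrix with rows $\ov a(\alpha)$, $\ov b(\lambda)$ has no zero entries and no zero $2\times2$ minors.
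\end{Def}

\begin{Trm}\label{t2}
We have
$$L^{-(d-2)_+/2}\,\Psi\underset{d}{\lesssim}\Omega\underset{d}{\lesssim}\Psi;$$
in particular, $\Omega\asymp\Psi$ for $d\le2$. For every $d$ the logarithmic factor can be omitted in each of the following cases:
\begin{enumerate}
\item $\#A=1$;
\item $p_{\alpha,j}\ge2$ for all $\alpha$, $j$, or $p_{\alpha,j}\le q_j$ for all $\alpha$, $j$;
\item $A$ is finite and the exponents are in general position (the constant then also depends on $\ov q$ and $\{\ov p_\alpha\}$).
\end{enumerate}
For each $\ov q$ and each finite $A$, case 3 holds for almost all $\{1/\ov p_\alpha\}_{\alpha\in A}$.
\end{Trm}

For one ball, and for $d=1$, the condition $\rho<\infty$ is not needed.

\begin{Cor}\label{c1}
For all $\ov p\in[1,\infty]^d$,
$$d_n(B^{\ov k}_{\ov p},l^{\ov k}_{\ov q})\underset{\ov p}{\asymp}\min_{\ov t\in Q}\ \ov t^{\,1/\ov q-1/\ov p}\max\Bigl\{1,\ \sqrt m\prod_{j=1}^dt_j^{-1/\max\{2,p_j'\}}\Bigr\}.$$
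\end{Cor}

\begin{Trm}\label{t3}
Let $d=1$. With the convention $\inf\varnothing=\infty$, put
$$\Psi_0=\inf_{\lambda:\,\theta(\lambda)\ge q}\nu(\lambda)m^{1/q-1/\theta(\lambda)},\quad H(t)=\inf_{\lambda\in\Delta}\nu(\lambda)t^{1/q-1/\theta(\lambda)}\sqrt{\min\{\theta(\lambda)',m,\ln et\}}.$$
Then, for every family of balls,
$$d_n(M,l_q^N)\asymp\min\bigl\{\Psi_0,\ \max\{H(N),G(N)\}\bigr\}.$$
\end{Trm}

One might hope that \eqref{old} remains true for $n>N/2$, or at least that the width always has order $\Psi$. Both statements are false.

\begin{Trm}\label{t4}
\begin{enumerate}
\item Let $d=1$, $q=2$, $m\ge2$, $N=m^2$, $M=B_2^N\cap\sqrt mB_1^N$. Then $d_n(M,l_2^N)\asymp\sqrt L\,\Psi\asymp\sqrt{(\ln m)/m}$, whereas $d_n(\nu B_p^N,l_2^N)\ge m^{-1/4}$ for every ball $\nu B_p^N\supset M$.
\item Let $d=3$, $\ov q=(2,2,2)$, $\varepsilon>0$. There is a sequence of intersections of two balls with fixed exponents, $\rho=4$ and $L\to\infty$, for which $d_n(M,l_2^N)\underset{\varepsilon}{\lesssim}L^{-1/2+\varepsilon}\Psi$.
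\end{enumerate}
\end{Trm}

So \eqref{old} fails by a power of $N$. The power of $L$ in Theorem \ref{t1} is best possible, and for $d=3$ so is the power in Theorem \ref{t2}; we make no such claim for $d\ge4$. If $\rho=\infty$, $d\ge2$ and $\#A\ge2$, our results determine the width only up to the factor $\sqrt L$.

The upper estimates are proved in \S 2 by means of random subspaces, a method that goes back to \cite{kashin, gluskin}. The lower estimates are proved in \S 3; they start from the determinant maximization of Lewis \cite{lewis}, applied here to a mixed norm. Corollary \ref{c1} and Theorem \ref{t3} are proved in \S 4, and Theorem \ref{t4} in \S 5.

\section{Preliminaries and the upper estimates}

Let $h(y)=\sup_{x\in M}\langle x,y\rangle=\sup_{x\in M}\|xy\|_1$. This is a norm, and its unit ball is the closed convex hull of the sets $\nu_\alpha^{-1}B^{\ov k}_{\ov p_\alpha'}$. Passing from a subspace to its annihilator, we get
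\begin{equation}\label{dual}
d_n(M,l^{\ov k}_{\ov q})=\min_{\dim E=m}\ \max_{y\in E\setminus\{0\}}\frac{h(y)}{\|y\|_{\ov q'}}.
\end{equation}

We will often use the following fact, which is checked by taking the norms one after another. If $f_j\ge0$ depends only on $(i_j,\dots,i_d)$ and $\sum_{i_j}f_j\le1$, $1\le j\le d$, then
\begin{equation}\label{chain}
\Bigl\|\prod_jf_j^{1/p_j}\Bigr\|_{\ov p}\le1\quad\text{for all }\ov p\in[1,\infty]^d.
\end{equation}

Put $\varphi(\ov s)=\inf_\alpha\nu_\alpha\ov s^{\,-1/\ov p_\alpha}=\inf_\lambda\nu(\lambda)\ov s^{\,-1/\ov\theta(\lambda)}$. Then
\begin{equation}\label{primal}
F(\ov t)=\ov t^{\,1/\ov q}\varphi(\ov t),\qquad G(\ov t)=\sqrt m\;\ov t^{\,1/\ov q-1}\max_{1\le s_j\le t_j}\ov s^{\,1/2}\varphi(\ov s).
\end{equation}
The second equality follows from the minimax theorem. Indeed, the logarithm of $\nu(\lambda)\ov s^{\,1/2-1/\ov\theta(\lambda)}$ is affine in $\lambda$ and in $\ln\ov s$, and $\ln\ov s$ ranges over a compact convex set.

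The coordinates of $\ov a(\alpha)$ lie in $[-1,1/2]$, and those of $\ov b(\lambda)$ lie in $[-1,0]$. Hence $G$ is nonincreasing in each variable, and multiplying one $t_j$ by $c\ge1$ changes $F$ and $G$ by at most the factor $c$.

Below $g$ is a standard Gaussian vector in $\R^N$, and $\Gamma$ is an $N\times m$ matrix with independent standard Gaussian entries. We need the inequalities of Chevet and Gordon.

\begin{trma}\label{gordon} {\rm (see \cite{gordon}).}
Let $\|\cdot\|$ be a seminorm on $\R^N$ with $\|z\|\le b\|z\|_2$ for all $z$. Then
$$\E\|g\|-b\sqrt m\le\E\min_{\|u\|_2=1}\|\Gamma u\|\le\E\max_{\|u\|_2=1}\|\Gamma u\|\le\E\|g\|+b\sqrt m.$$
\end{trma}

\begin{Lem}\label{up}
If $\mu$ is admissible, then $d_n(M,l^{\ov k}_{\ov q})\lesssim\E h(w_\mu g)+\Omega_2(\mu)$.
\end{Lem}

\begin{proof}
Write $w=w_\mu$ and $B=\E h(wg)+\Omega_2(\mu)$. Since $\mu=w\prod_j\mu_j^{1/q_j}$, H\"older's inequality and \eqref{chain} give $\|\mu z\|_1\le\|wz\|_{\ov q'}$ for all $z$.

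Cyclic shifts of the $d$ indices act transitively on $\Pi$ and preserve $M$ and all the mixed norms. Take independent uniformly distributed shifts $\sigma_1,\dots,\sigma_8$, and put $\tilde\mu=\frac18\sum_l\mu\circ\sigma_l$, $\tilde w=\sum_lw\circ\sigma_l$. Since $N\ge2m$,
$$\E\|\tilde\mu\|_2^2=\frac18\|\mu\|_2^2+\frac7{8N}\le\frac9{16m}.$$
Fix shifts for which $\sqrt m\|\tilde\mu\|_2\le3/4$. We have $\|\tilde\mu z\|_1\le\|\tilde wz\|_{\ov q'}$ for all $z$. By Theorem \ref{gordon}, the random variables
$$X=\min_{\|u\|_2=1}\|\tilde w\,\Gamma u\|_{\ov q'},\qquad Y=\max_{\|u\|_2=1}h(\tilde w\,\Gamma u)$$
satisfy $\E X\ge\sqrt{2/\pi}-3/4>1/25$ and $\E Y\le8B$. Hence $Y<200BX$ for some $\Gamma$. In particular, $X>0$, so $E=\{\tilde w\,\Gamma u:u\in\R^m\}$ has dimension $m$. It remains to apply \eqref{dual}.
\end{proof}

{\bf The upper estimate in Theorem \ref{t1}.} Let $\rho<\infty$. Applying Minkowski's integral inequality $d$ times, we get
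$$\E h(yg)\le\nu_\alpha\bigl(\E\|yg\|_{\ov p_\alpha'}^\rho\bigr)^{1/\rho}\le\sqrt\rho\,\nu_\alpha\|y\|_{\ov p_\alpha'},\qquad\alpha\in A.$$
So the seminorm $y\mapsto\E h(yg)$ is at most $\sqrt\rho$ on the unit ball of $h$. Therefore $\E h(w_\mu g)\le\sqrt\rho\,\Omega_1(\mu)$.

Now let $\rho$ be arbitrary. For $b=\sqrt{2L}$ we have $|g|\le b+(|g|-b)_+$ and $\E\|(|g|-b)_+\|_2^2\le Ne^{-b^2/2}\le m$. Hence $\E h(w_\mu g)\le\sqrt{2L}\,\Omega_1(\mu)+\Omega_2(\mu)$. In both cases Lemma \ref{up} gives the required estimate.

\smallskip

{\bf The upper estimate in Theorem \ref{t2}.} By \eqref{primal}, $G(\ov t)\ge\sqrt{m/(t_1\dots t_d)}\,F(\ov t)$. If $t_1\dots t_d<m$, increase $\ov t$ within $Q$ until $t_1\dots t_d=m$. This does not increase $G$, and $F\le G$ at the new point. Thus the minimum defining $\Psi$ is attained at a point with $t_1\dots t_d\ge m$.

Round the coordinates of this point up, at the cost of a factor $2^d$. The uniform measure $\mu$ on $\prod_j\{1,\dots,t_j\}$ is admissible, and $w_\mu=\ov t^{\,1/\ov q-1}$ on its support. By \eqref{incl} and H\"older's inequality, $\Omega_1(\mu)\le F(\ov t)$ and $\Omega_2(\mu)\le G(\ov t)$. So $\Omega\le2^d\Psi$.

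\section{Proof of the lower estimates}

\subsection{The lower estimate in Theorem \ref{t1}}

\begin{Lem}\label{lew}
There are an admissible measure $\mu$ and Euclidean unit vectors $\xi_i\in\R^m$, $i\in{\rm supp}\,\mu$, such that
\begin{equation}\label{key}
d_n(M,l^{\ov k}_{\ov q})\ge\sqrt m\sum_iw_\mu(i)\,|x(i)|\,|\langle\xi_i,u\rangle|\quad\text{for all }x\in M,\ \|u\|_2=1.
\end{equation}
\end{Lem}

\begin{proof}
Let $E$ be extremal in \eqref{dual}, and fix a basis of $E$. For a linear map $U:\R^m\to E$ write $(Uu)(i)=\langle U_i,u\rangle$ and $w^U(i)=\|U_i\|_2$. Choose $U$ that maximizes $|\det U|$ subject to $\|w^U\|_{\ov q'}\le1$. Then $U$ is invertible, and $w=w^U$ has norm $1$. On the support of $w$ put $\xi_i=U_i/w(i)$. This support is the same for all invertible maps onto $E$.

Let $W_0=w$ and $W_j=\bigl(\sum_{i_j}W_{j-1}^{q_j'}\bigr)^{1/q_j'}$, so that $W_d=1$. On the support of $w$ put $\mu_j=(W_{j-1}/W_j)^{q_j'}$. These are the conditional probabilities of the probability measure $\mu=\prod_j\mu_j$, and $w=w_\mu$. For variations of $w$ that preserve its support, $d\ln W_j=\sum_{i_j}\mu_j\,d\ln W_{j-1}$. Hence $d\ln\|w\|_{\ov q'}=\sum_i\mu(i)\,d\ln w(i)$.

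Given $u\in\R^m$, let $U_\varepsilon=U(I+\varepsilon\,u\otimes u)$. The function $\ln|\det U_\varepsilon|-m\ln\|w^{U_\varepsilon}\|_{\ov q'}$ has a maximum at $\varepsilon=0$. Differentiating, we obtain
$$\|u\|_2^2=m\sum_i\mu(i)\langle\xi_i,u\rangle^2.$$
Taking $u=\xi_i$, we see that $\mu$ is admissible. Further,
$$(Uu)(i)=\sqrt{\mu(i)}\,\langle\xi_i,u\rangle\cdot\prod_j\mu_j(i)^{1/q_j'-1/2},\qquad 1/q_j'-1/2\ge0.$$
H\"older's inequality and \eqref{chain} now give $\|Uu\|_{\ov q'}\le\|u\|_2/\sqrt m$. Taking $y=Uu$ in \eqref{dual}, we get \eqref{key}.
\end{proof}

The mean of $|\langle\xi_i,u\rangle|$ over the unit sphere is at least $\sqrt{2/(\pi m)}$. So averaging \eqref{key} gives $d_n(M,l^{\ov k}_{\ov q})\ge\sqrt{2/\pi}\,\Omega_1(\mu)$. Next, for $x\in M$, averaging over signs shows that
$$\Bigl\|\sum_i\pm w_\mu(i)x(i)\xi_i\Bigr\|_2\ge\|w_\mu x\|_2$$
for some choice of them. Taking $u$ in the direction of this sum, we get $d_n(M,l^{\ov k}_{\ov q})\ge\Omega_2(\mu)$. Theorem \ref{t1} is proved.

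\subsection{The lower estimate in Theorem \ref{t2}}

Fix an admissible $\mu$, and write $w$, $\Omega_1$, $\Omega_2$ for $w_\mu$, $\Omega_1(\mu)$, $\Omega_2(\mu)$. For $i\in{\rm supp}\,\mu$ put
$$\tau_j(i)=1/\mu_j(i),\qquad t_j(i)=\min\{\tau_j(i),k_j\}.$$
Let $\Sigma$ be the set of $i\in{\rm supp}\,\mu$ with $\tau_j(i)\le2dk_j$ for all $j$. Each of these $d$ conditions fails on a set of measure at most $1/(2d)$, so $\mu(\Sigma)\ge1/2$. Since $\prod_j\tau_j(i)\ge m$, for $i\in\Sigma$ we have
\begin{equation}\label{range}
t_j(i)\le\tau_j(i)\le2d\,t_j(i),\qquad(2d)^{1-d}k_j\,m/N\le\tau_j(i)\le2dk_j.
\end{equation}

\begin{Lem}\label{test}
\begin{enumerate}
\item $\Omega_1\underset{d}{\gtrsim}\sum_{i\in\Sigma}\mu(i)F(\ov t(i))$.
\item Let $S\subset\Sigma$, and let points $\ov t^{(l)}\in Q$, $1\le l\le k_d$, satisfy $\tau_j(i)\le4d\,t_j^{(i_d)}$ for all $i\in S$ and all $j$. Then $\Omega_2^2\underset{d}{\gtrsim}\sum_{i\in S}\mu(i)G(\ov t^{(i_d)})^2$.
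\end{enumerate}
\end{Lem}

\begin{proof}
1. Put $x(i)=\varphi(\ov\tau(i))$ on ${\rm supp}\,\mu$ and $x=0$ elsewhere. Then $x\le\nu_\alpha\prod_j\mu_j^{1/p_{\alpha,j}}$ for every $\alpha$, so $x\in M$ by \eqref{chain}. Also $w(i)x(i)=\mu(i)F(\ov\tau(i))$. It remains to use \eqref{range}.

2. We first note a rounding fact. Let $z_r\in[0,1]$, $c_r\in(0,1]$ and $\sum_rc_rz_r\le1$. Then there is a random set $R$ of indices such that ${\sf P}(r\in R)\ge z_r$ and always $\sum_{r\in R}c_r\le2$. Indeed, $z$ is a convex combination of vertices of the polytope $\{0\le z_r\le1,\ \sum c_rz_r\le1\}$. Each vertex has at most one fractional coordinate, and we round it up.

Let $\ov s^{(l)}$ attain the maximum in \eqref{primal} for $\ov t=\ov t^{(l)}$. For each $j$ and each $(i_{j+1},\dots,i_d)$ of positive measure, independently, choose a random set of values $i_j$ by applying the rounding fact to
$$z_{i_j}=\min\{1,\mu_js_j^{(i_d)}\},\qquad c_{i_j}=1/s_j^{(i_d)}.$$
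Put $x(i)=2^{-d}\varphi(\ov s^{(i_d)})$ if all the indices $i_1,\dots,i_d$ are chosen, and $x(i)=0$ otherwise. Apply \eqref{chain} with $f_j=1/(2s_j^{(i_d)})$ for chosen $i_j$ and $f_j=0$ for the others. This shows that always $x\in M$.

Let $i\in S$, $\ov t=\ov t^{(i_d)}$, $\ov s=\ov s^{(i_d)}$. Since $\mu_j(i)\ge1/(4dt_j)$, $s_j\le t_j$ and $q_j\ge2$, we have
\begin{align*}
\E\,w(i)^2x(i)^2&\ge4^{-d}\mu(i)\varphi(\ov s)^2\prod_j\mu_j(i)^{1-2/q_j}\min\{1,\mu_j(i)s_j\}\\
&\underset{d}{\gtrsim}\mu(i)\varphi(\ov s)^2\prod_jt_j^{2/q_j-2}s_j=\mu(i)\,G(\ov t)^2/m.
\end{align*}
Summing over $S$ completes the proof.
\end{proof}

{\bf An arbitrary family.} If $F(\ov t(i))\ge\Psi$ on a subset of $\Sigma$ of measure at least $1/4$, then $\Omega_1\underset{d}{\gtrsim}\Psi$ by part 1 of Lemma \ref{test}. Otherwise $G(\ov t(i))\ge\Psi$ on a subset of $\Sigma$ of measure at least $1/4$. Split this subset into classes according to the values $\lfloor\log_2\tau_j(i)\rfloor$, $2\le j\le d-1$. By \eqref{range}, some class $S$ satisfies $\mu(S)\underset{d}{\gtrsim}L^{-(d-2)_+}$.

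For each $l$, among the points $i\in S$ with $i_d=l$ take one with the largest $\tau_1(i)$, and let $\ov t^{(l)}$ be the value of $\ov t(i)$ at this point. If there are no such points, $\ov t^{(l)}$ is arbitrary. Since $\tau_d$ depends only on $i_d$, part 2 of Lemma \ref{test} applies. It gives $\Omega_2^2\underset{d}{\gtrsim}\mu(S)\Psi^2$, as required.

\smallskip

{\bf Case 1.} We may assume that $M=B^{\ov k}_{\ov p}$. Then $\Omega_1=\|w\|_{\ov p'}$ and, by induction on $d$, $\Omega_2=\sqrt m\|w\|_{\ov\beta}$, where $1/\ov\beta=(1/2-1/\ov p)_+$. Define $\ov t$ by $\ln t_j=\sum_i\mu(i)\ln\tau_j(i)$. This is a conditional entropy, so $\ov t\in Q$. For any $\ov\gamma\in[1,\infty]^d$, by \eqref{chain} and Jensen's inequality,
$$\|w\|_{\ov\gamma}\ge\Bigl\langle w,\prod_j\mu_j^{1/\gamma_j'}\Bigr\rangle=\sum_i\mu(i)\,\ov\tau(i)^{1/\ov q-1+1/\ov\gamma}\ge\ov t^{\,1/\ov q-1+1/\ov\gamma}.$$
Hence $\Omega_1\ge F(\ov t)$ and $\Omega_2\ge G(\ov t)$.

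\smallskip

{\bf Case 2.} If all $p_{\alpha,j}\ge2$, then $G(\ov t)=\sqrt{m/(t_1\dots t_d)}\,F(\ov t)$. On $\Sigma$ we have $\prod_jt_j(i)\ge(2d)^{-d}m$, so $F(\ov t(i))\underset{d}{\gtrsim}\Psi$, and part 1 of Lemma \ref{test} applies. If all $p_{\alpha,j}\le q_j$, then $F$ is nonincreasing. Lemma \ref{test} with $S=\Sigma$ and $\ov t^{(l)}=\ov k$ gives $\Omega_1\underset{d}{\gtrsim}F(\ov k)$ and $\Omega_2\underset{d}{\gtrsim}G(\ov k)$.

\smallskip

{\bf Case 3.} Let $Q_0$ be the set of $\ov t\in Q$ whose coordinates are powers of $2$. For $\ov t\in Q_0$ put $S_{\ov t}=\{i\in\Sigma:t_j\le t_j(i)<2t_j\ \forall j\}$. By Lemma \ref{test},
$$\mu(S_{\ov t})\max\{F(\ov t),G(\ov t)\}\underset{d}{\lesssim}\max\{\Omega_1,\Omega_2\}.$$
Since $\sum_{\ov t}\mu(S_{\ov t})\ge1/2$, it suffices to prove that
\begin{equation}\label{sum}
\sum_{\ov t\in Q_0}\frac1{\max\{F(\ov t),G(\ov t)\}}\underset{\ov q,\{\ov p_\alpha\}}{\lesssim}\frac1\Psi.
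\end{equation}

The function $\lambda\mapsto\ln(\nu(\lambda)\ov t^{\,\ov b(\lambda)})$ is affine on each polytope of Definition \ref{gp}. So $\ln\max\{F,G\}$ is the minimum, over $\alpha\in A$ and $\lambda\in V$, of the functions
$$f(z)=\max\{\ln\nu_\alpha+\langle\ov a,z\rangle,\ \ln(\sqrt m\,\nu(\lambda))+\langle\ov b,z\rangle\},$$
where $z=\ln\ov t$, $\ov a=\ov a(\alpha)$, $\ov b=\ov b(\lambda)$. Let $z^*$ minimize one such $f$ on the box $\ln Q$; then $f(z^*)\ge\ln\Psi$. Inequality \eqref{sum} follows by summing geometric series once we show that, on this box,
\begin{equation}\label{sharp}
f(z)-f(z^*)\ge c_0\|z-z^*\|_1,\qquad c_0=c_0(\ov a,\ov b)>0.
\end{equation}

By general position, each vector of the segment $[\ov a,\ov b]$ has at most one zero coordinate. By compactness, there is $c>0$ such that each of these vectors has at most one coordinate of modulus less than $c$. We also take $c\le\min_j\min\{|a_j|,|b_j|\}$. There is a subgradient $\ov v\in[\ov a,\ov b]$ of $f$ at $z^*$ such that $z^*$ minimizes $\langle\ov v,\cdot\rangle$ on the box. With $\delta=z-z^*$ we get
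$$f(z)-f(z^*)\ge\langle\ov v,\delta\rangle=\sum_j|v_j||\delta_j|.$$
This proves \eqref{sharp} unless $|v_l|<c$ for one index $l$. In that case $a_lb_l<0$ and $\ov v\notin\{\ov a,\ov b\}$, so the two affine functions defining $f$ are equal at $z^*$. Then
$$f(z)-f(z^*)=\max\{\langle\ov a,\delta\rangle,\langle\ov b,\delta\rangle\}\ge c|\delta_l|-\sum_{j\ne l}|\delta_j|.$$
Together with $f(z)-f(z^*)\ge c\sum_{j\ne l}|\delta_j|$, this gives \eqref{sharp}.

\smallskip

{\bf Almost all exponents are in general position.} The entries of $\ov a(\alpha)$ and $\ov b(\lambda)$ are nonzero if $p_{\beta,j}\notin\{q_j,\infty\}$ for all $\beta$, $j$. A vertex $\lambda$ with a given support is the unique solution of a square linear system $\sum\lambda_\beta=1$, $1/\theta_l(\lambda)=1/2$ ($l\in J$). So it is a rational function of the variables $1/p_{\beta,l}$, $l\in J$. For each $j$, either $b_j=1/q_j-1$, or $j\notin J$ and $b_j=1/q_j-1/2-1/\theta_j(\lambda)$.

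Thus each minor $a_rb_j-a_jb_r$ is given by one of finitely many rational functions, and it suffices to check that none of them vanishes identically. This is clear if $b_r$ and $b_j$ are both of the first form. If $b_j$ is of the second form, the substitution $1/p_{\beta,j}=1/q_j$ ($\beta\in A$) turns the function into $-a_r/2\not\equiv0$. Theorem \ref{t2} is proved.

\section{Exponents close to 1}

\begin{Lem}\label{rep}
Let $\ov c,\ov v\in\N^d$, $c_jv_j\le k_j$, $N_0=v_1\dots v_d\ge m$, and let $M_0=\cap_\alpha\nu_\alpha\ov c^{\,\ov a(\alpha)}B^{\ov v}_{\ov p_\alpha}$. Then $d_{N-m}(M,l^{\ov k}_{\ov q})\le d_{N_0-m}(M_0,l^{\ov v}_{\ov q})$.
\end{Lem}

\begin{proof}
Let $T:\R^{N_0}\to\R^N$ repeat each entry $c_j$ times in the $j$th direction, for every $j$, and fill the remaining places with zeros. Then $\|Ty\|_{\ov\gamma}=\ov c^{\,1/\ov\gamma}\|y\|_{\ov\gamma}$ for all $\ov\gamma$. In particular, $h(Ty)\le\ov c^{\,1/\ov q'}\nu_\alpha\ov c^{\,\ov a(\alpha)}\|y\|_{\ov p_\alpha'}$ for all $\alpha$. By convexity, $h(Ty)\le\ov c^{\,1/\ov q'}\sup_{x\in M_0}\langle x,y\rangle$. It remains to apply \eqref{dual}.
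\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c1}]
The right-hand side equals $\Psi$, so the lower estimate follows from Theorems \ref{t1} and \ref{t2}. Let $J=\{j:p_j=1\}$. For $j\in J$ we have $a_j=b_j=1/q_j-1$. So $\Psi$ depends on these $k_j$ only through the factor $\prod_{j\in J}k_j^{1/q_j-1}$.

Put $v_j=k_j$ for $j\notin J$. If $\prod_{j\notin J}k_j\ge2m$, put $v_j=1$ for $j\in J$. Then the exponents $p_j$, $j\in J$, can be replaced by $2$ without changing $B^{\ov v}_{\ov p}$, and $\rho$ becomes finite. Otherwise, increasing the numbers $v_j$, $j\in J$, from $1$ in unit steps, we reach $2m\le v_1\dots v_d\le4m$, and $L$ becomes bounded. In both cases Theorems \ref{t1} and \ref{t2} give the required upper estimate with $\ov v$ in place of $\ov k$. Now apply Lemma \ref{rep} with $c_j=\lfloor k_j/v_j\rfloor$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
We write $\theta=\theta(\lambda)$.

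{\it The upper estimate.} A coordinate subspace in \eqref{dual} gives $d_n(M,l_q^N)\le\Psi_0$. Next, let $v=\min\{N,\lceil e^m\rceil\}\ge2m$ and $c=\lfloor N/v\rfloor$, so that $N/2\le cv\le N$. Apply Lemma \ref{rep}, and then Lemma \ref{up} with the uniform measure on $v$ points.

For a standard Gaussian vector $g\in\R^v$ and $r=\min\{\theta',\ln ev\}$ we have
$$\E\|g\|_{\theta'}\le\E\|g\|_r\le v^{1/r}\sqrt r\le e\,v^{1/\theta'}\sqrt r.$$
Since $\ln ev\lesssim\min\{m,\ln eN\}$, the first term in Lemma \ref{up} is $\lesssim H(N)$ by \eqref{incl}. The second term is at most
$$\inf_\lambda\nu(\lambda)(cv)^{1/q-1/\theta}\sqrt m\,v^{-1/\max\{2,\theta'\}}.$$
For $v=N$ this equals $G(N)$. Otherwise $e^m\le v\le N$ and $\sqrt m\,e^{-m/\max\{2,\theta'\}}\lesssim\sqrt{\min\{m,\theta'\}}$, so this term is also $\lesssim H(N)$.

{\it The lower estimate.} Take $\mu$ and $\xi_i$ from Lemma \ref{lew}, and use the notation of \S 3.2. Part 2 of Lemma \ref{test} gives $d_n(M,l_q^N)\ge\Omega_2(\mu)\gtrsim G(N)$. It remains to show that $d_n(M,l_q^N)\gtrsim K:=\min\{\Psi_0,H(N)\}$.

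First, $H(t)\gtrsim K$ for $m\le t\le N$. Indeed, consider the term of $H(t)$ with a given $\lambda$. If $\theta\ge q$, it is at least $\Psi_0$. If $3/2\le\theta<q$, the power of $t$ is decreasing and the square root lies in $[1,\sqrt3]$. If $\theta<3/2$, replacing $t$ by $N$ multiplies the term by at most $(N/t)^{-1/6}\sqrt{1+\ln(N/t)}\lesssim1$.

Let $i\in\Sigma$ and $t=t(i)\in[m,N]$. For $1\le r\le\min\{m,\ln et\}$ put $s=te^{1-r}\in[1,t]$. The logarithm of $\nu(\lambda)t^{1/q-1}s^{1/\theta'}\sqrt r$ is concave in $r$ and affine in $\lambda$. At $r=\min\{\theta',m,\ln et\}$ this expression is at least $H(t)/e$. By the minimax theorem, there are $r_i$ and the corresponding $s_i$ such that
\begin{equation}\label{si}
t(i)^{1/q-1}s_i\,\varphi(s_i)\sqrt{r_i}\gtrsim K.
\end{equation}

Let $u$ be uniformly distributed on the unit sphere of $\R^m$. For $1\le r\le m$ we have ${\sf P}(mu_1^2\ge r/3)\gtrsim e^{-r}$. To see this, write $u=g/\|g\|_2$ with a standard Gaussian $g\in\R^m$, and consider the event $g_1^2\ge r$, $\sum_{l\ge2}g_l^2\le2m$. Hence the inequality $m\langle\xi_i,u\rangle^2\ge r_i/3$ holds with probability $\gtrsim s_i/t(i)\ge s_i\mu(i)$. The expected sum of $1/s_i$ over those $i\in\Sigma$ for which it holds is therefore $\gtrsim1$.

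So there are $u$ and a set $S\subset\Sigma$ on which this inequality holds, with $1\lesssim\sum_{i\in S}1/s_i\le2$ (we discard points if the sum exceeds $2$). The vector $x$ equal to $\varphi(s_i)/2$ on $S$ and to zero elsewhere lies in $M$. Since $w_\mu(i)\ge t(i)^{1/q-1}/2$ on $\Sigma$, inequalities \eqref{key} and \eqref{si} give
$$d_n(M,l_q^N)\gtrsim K\sum_{i\in S}1/s_i\gtrsim K.\qedhere$$
\end{proof}

\section{Sharpness of the estimates}

Here we prove Theorem \ref{t4}.

\smallskip

{\bf Part 1.} We have $\nu(\lambda)=m^{1/\theta-1/2}$, where $\theta=\theta(\lambda)$ runs over $[1,2]$. Hence $\Psi_0=1$, $\Psi=F(N)=G(N)=m^{-1/2}$, and
$$H(N)=m^{-1/2}\inf_{2\le\theta'\le\infty}m^{1/\theta'}\sqrt{\min\{\theta',m,\ln eN\}}\asymp\sqrt{(\ln m)/m}.$$
The first assertion follows from Theorem \ref{t3}.

Let $\nu B_p^N\supset M$ and $z=(1/p-1/2)_+$. Then $\nu\ge m^z$. The ball $B_p^N$ contains $N^{-z}B_2^N$ and $B_1^N$, and it is classical that $d_n(B_1^N,l_2^N)=\sqrt{m/N}$. Therefore $d_n(\nu B_p^N,l_2^N)\ge\max\{m^{-z},m^{z-1/2}\}\ge m^{-1/4}$.

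\smallskip

{\bf Part 2.} Fix an integer $P\ge2$. Let $D\ge2$ be a power of $2$, $K=D^{P+2}$, $R=2^{3K}$,
$$\ov k=(R^P,R^{P+2},R^4),\qquad m=R^{P+4},\qquad M=R\,B^{\ov k}_{(\infty,\,P+2,\,4/3)}\cap B^{\ov k}_{(P,\,\infty,\,4)}.$$
Then $\rho=4$ and $L\underset{P}{\asymp}K$. We will show that
\begin{equation}\label{ex}
\Psi\ge R^{P/2},\qquad\Omega\lesssim(R/D)^{P/2}.
\end{equation}
By Theorem \ref{t1}, this gives $d_n(M,l_2^N)\underset{P}{\lesssim}L^{-P/(2P+4)}\Psi$. It then suffices to take $P$ large and let $D\to\infty$.

Write $\ov t=(y^P,z^{P+2},t_3)$ with $1\le y,z\le R$ and $1\le t_3\le R^4$. By \eqref{primal}, for $1\le s\le t_3$,
$$F(\ov t)=(yz)^{P/2}\min\Bigl\{Rt_3^{-1/4},\ \frac zy\,t_3^{1/4}\Bigr\},\qquad G(\ov t)\ge\sqrt{\frac m{t_3}}\,\min\Bigl\{\frac R{zs^{1/4}},\ \frac{s^{1/4}}y\Bigr\}.$$
Let $s_*=(Ry/z)^2\ge1$. If $t_3\ge s_*$, then $F(\ov t)\ge(yz)^{P/2}$, and $s=s_*$ gives $G(\ov t)\ge R^{P/2}\sqrt{R/(yz)}$. One of these two numbers is at least $R^{P/2}$. If $t_3<s_*$, then $s=t_3$ gives $G(\ov t)\ge\sqrt m\,y^{-1}t_3^{-1/4}\ge R^{P/2}$. This proves the first inequality in \eqref{ex}.

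For the second one we mix rectangles of different shapes. For each value of $i_3$ and each $r=K+1,\dots,2K$, take a rectangle with $u_r$ values of $i_1$ and $v_r$ values of $i_2$, where
$$u_r=(RD^{-2}2^{-r})^P,\qquad v_r=2^{(P+2)r}.$$
These numbers are integers, $u_r\le k_1$ and $\sum_rv_r\le k_2$. So we can use disjoint sets of values of $i_2$ for different $r$. Let $\mu$ be uniform on each rectangle and give it mass $1/(KR^4)$. This measure is admissible, since $KR^4u_rv_r=m\,4^rD^{2-P}\ge m$, and $w_\mu=\sqrt\mu$.

For every $r$ we have $u_r^{1/2}(Kv_r)^{1/2-1/(P+2)}=(R/D)^{P/2}$. Hence each layer $i_3={\rm const}$ of $w_\mu$ has $(1,(P+2)')$-norm $R^{-2}(R/D)^{P/2}$, and
$$\Omega_1(\mu)\le R\,\|w_\mu\|_{(1,\,(P+2)',\,4)}=(R/D)^{P/2}.$$

Let $x\in M$. Denote by $X_l$ and $Y_l$ the $(\infty,P+2)$-norm and the $(P,\infty)$-norm of its layer $i_3=l$. By H\"older's inequality, $\sum_lX_lY_l\le R$. The mean of $x^2$ over the $r$th rectangle of this layer is at most
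$$\min\{X_l^2v_r^{-2/(P+2)},\ Y_l^2u_r^{-2/P}\}=\min\{X_l^24^{-r},\ Y_l^24^rD^4R^{-2}\}.$$
The sum of these minima over $r$ is $\lesssim X_lY_lD^2/R$. Thus
$$\Omega_2(\mu)^2\lesssim\frac{mD^2}{KR^4}=(R/D)^P.$$
This proves \eqref{ex} and Theorem \ref{t4}.

\end{document}
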